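# A short proof of the Musil–Spektor theorem on truncated Hermite series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musil and Spektor proved that Hermite partial sums, truncated to $(-T_n,T_n)$ with $T_n=o(n^{1/34})$, converge between two rearrangement-invariant spaces exactly when the Stieltjes transform is bounded between them. We give a short proof that uses no asymptotic expansion of the Hermite functions and no comparison with the Dirichlet kernel. It removes two hypotheses and works whenever $\limsup T_n/\sqrt{2n}<1$. This range is optimal.

## 1. Introduction

Let
$$h_k(x)=(-1)^k\,(2^kk!\sqrt\pi)^{-1/2}\,e^{x^2/2}\frac{d^k}{dx^k}e^{-x^2}$$
be the Hermite functions, and let $S_nf=\sum_{k=0}^n\big(\int fh_k\big)h_k$. Given positive numbers $T_n\to\infty$, put
$$\chi_n=\chi_{(-T_n,T_n)},\qquad P_nf=\chi_nS_n(\chi_nf).$$
The Stieltjes transform is
$$Sg(x)=\int_0^\infty\frac{g(y)}{x+y}\,dy,\qquad x>0.$$

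Throughout, $X$ and $Y$ are rearrangement-invariant (r.i.) Banach function spaces on $\mathbb R$ in the sense of [2]. We write $X_b$ for the closure in $X$ of the simple functions supported on sets of finite measure, and $\varphi_X(t)=\|\chi_{(0,t)}\|_X$. A function on $\mathbb R_+$ is normed by extending it by zero. This gives the usual representation space $X(\mathbb R_+)$.

**Theorem 1.** *Suppose that $\varphi_X(0+)=0$ and*
$$T_n\to\infty,\qquad \limsup_{n\to\infty}\frac{T_n}{\sqrt{2n}}<1. \tag{1}$$
*Then the following are equivalent.*

(i) *$\|P_nf-f\|_Y\to0$ for every $f\in X_b$.*

(ii) *$S$ is bounded from $X(\mathbb R_+)$ to $Y(\mathbb R_+)$.*

### Previous results

Askey and Wainger [1] showed that the untruncated sums converge in $L^p$ exactly when $4/3<p<4$. Muckenhoupt [8] obtained weighted results. Truncation at a fixed fraction of the oscillatory interval is known to restore the full range $1<p<\infty$; see Mastroianni–Vértesi [7] and Mastroianni–Notarangelo [6], who treat weighted $L^p$ spaces and more general orthogonal systems.

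The characterization for pairs of r.i. spaces is due to Musil and Spektor [9, Theorem 1.1], who acknowledge essential input from R. Kerman. They assume $T_n=o(n^{1/34})$ and $X_b\subseteq Y$, and they include in (i) the requirement $\log(1+1/t)\in Y(\mathbb R_+)$. The condition $T_n\to\infty$ is implicit in their paper and is necessary for (i). Since $\log(1+1/t)=S\chi_{(0,1)}(t)$, their extra requirement follows from (ii). Thus Theorem 1 contains their theorem.

Theirs is the only earlier proof I know. It inserts Sansone's asymptotic expansions into the kernel of $S_n$, estimates seven resulting kernels, and compares $S_n$ with the Dirichlet operator. Necessity is obtained from sixteen shifted and periodically cut test functions. In addition to the kernel estimates, the argument takes nine lemmas. Sharper comparisons with the Dirichlet kernel, based on the WKB method, appear in [4].

### What is new

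The main contribution is the proof in Section 3. It works with the exact kernel, written in terms of one complex function $u_n$, a multiple of $h_n+ih_{n+1}$. Only two properties of $u_n$ are needed: $|u_n|\asymp1$, and $u_n^2\to0$ weakly on bounded intervals. Each comes from one differentiation. Necessity then follows by testing $P_n$ on $u_nf$.

The same proof extends the characterization from $T_n=o(n^{1/34})$ to the range (1), and it shows that the two side conditions in [9] are superfluous.

Section 4 is not needed for Theorem 1. It deduces the Orlicz theorem of [9] in the range (1), and proves that Theorem 1 fails for every sequence $T_n\to\infty$ outside that range.

Several of the devices used are classical. Reducing partial sums to Hilbert transforms through the Christoffel–Darboux formula goes back to Pollard [10]. The bound $|u_n|\asymp1$ could be read off from the Plancherel–Rotach asymptotics; we prove it directly by an energy argument of Sonin's type (see [11]). Testing on $u_nf$ imitates the recovery of the Riesz projection from Fourier partial sums by modulation with $e^{inx}$. Reflecting a function to turn the Hilbert transform into $S$ is standard [2, Chapter 3] and is also used in [9].

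## 2. Textbook facts

We use the following facts, and no result of [9].

**Hermite functions** [11, §§5.5, 5.7]. The $h_k$ form an orthonormal basis of $L^2(\mathbb R)$, and $h_k$ has the parity of $k$. With $\lambda_n=\sqrt{2n+2}$,
$$h_n'=xh_n-\lambda_nh_{n+1},\qquad h_{n+1}'=\lambda_nh_n-xh_{n+1}. \tag{2}$$
Consequently $\mathcal Nh_k=(2k+1)h_k$, where $\mathcal N=-d^2/dx^2+x^2$. Also
$$h_{2m}(0)^2=\pi^{-1/2}4^{-m}\binom{2m}{m}\asymp(m+1)^{-1/2}. \tag{3}$$
By the Christoffel–Darboux formula, the kernel of $S_n$ is
$$K_n(x,y)=\sum_{k=0}^nh_k(x)h_k(y)=\frac{\lambda_n}{2}\,\frac{h_{n+1}(x)h_n(y)-h_n(x)h_{n+1}(y)}{x-y}. \tag{4}$$

**R.i. spaces** [2, Chapters 1 and 2]. Every r.i. space $Y$ has continuous embeddings $L^1\cap L^\infty\subset Y\subset L^1+L^\infty$. Its norm satisfies Fatou's lemma: $\|\liminf|f_n|\|_Y\le\liminf\|f_n\|_Y$.

**The Hilbert transform** [2, Chapter 3, Theorems 4.7 and 4.8]. For $f\in L^1(\mathbb R)$, the principal value $Hf(x)=\mathrm{p.v.}\int f(y)(x-y)^{-1}dy$ exists almost everywhere, and
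$$(Hf)^*\le c\,S(f^*). \tag{5}$$
Here $f^*$ is the decreasing rearrangement and $c$ is an absolute constant. In [2] the kernel on the right is $\min(1/x,1/y)$, which is comparable to $1/(x+y)$. The proof in [9] quotes the same inequality.

## 3. Proof of Theorem 1

Put $u_n=\sqrt{\lambda_n/2}\,(h_n+ih_{n+1})$. When $n$ is fixed, write $\lambda=\lambda_n$ and $u=u_n=a+ib$ with $a,b$ real. Then (2) and (4) become
$$a'=xa-\lambda b,\qquad b'=\lambda a-xb,\qquad\text{that is,}\quad u'=i\lambda u+x\bar u, \tag{6}$$
and
$$K_n(x,y)=\frac{b(x)a(y)-a(x)b(y)}{x-y}=\frac{u(x)\overline{u(y)}-\overline{u(x)}u(y)}{2i(x-y)}. \tag{7}$$

**Lemma 2.**

(a) *For each $\theta\in(0,1)$ there is a constant $C_\theta$ such that $C_\theta^{-1}\le|u_n(x)|\le C_\theta$ for all $n$ and all $|x|\le\theta\lambda_n$.*

(b) *$\int u_n^2\psi\to0$ for every integrable $\psi$ with bounded support.*

*Proof.* (a) Let $D(x)=K_n(x,x)\ge h_0(x)^2>0$. By (6) and (7),
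$$D=ab'-a'b=\lambda|u|^2-2xab.$$
Since $(|u|^2)'=2x(a^2-b^2)$ and $(ab)'=\lambda(a^2-b^2)$, we get $D'=-2ab$. As $2|ab|\le|u|^2$, for $|x|\le\theta\lambda$ we have
$$(1-\theta)\lambda|u|^2\le D\le2\lambda|u|^2,\qquad |(\log D)'|\le\frac1{(1-\theta)\lambda}.$$
Hence $|\log(D(x)/D(0))|\le\theta/(1-\theta)$. So $|u(x)|\asymp|u(0)|$, with constants depending only on $\theta$. If $2m$ is the even one of $n$ and $n+1$, then $|u(0)|^2=\frac\lambda2h_{2m}(0)^2\asymp1$ by (3).

(b) By (6),
$$2i\lambda u^2=(u^2)'-2x|u|^2.$$
Integrating over a fixed bounded interval $J$ and using (a) gives $\int_Ju_n^2=O(1/\lambda_n)$. This proves (b) for step functions. The general case follows by approximation in $L^1$, because the $u_n$ are uniformly bounded on each bounded interval. ∎

### (i) implies (ii)

Each $P_n:X_b\to Y$ is bounded, because $\chi_nh_k\in L^1\cap L^\infty$. By (i), the sequence $(P_nf)$ is Cauchy in $Y$ for every $f\in X_b$. The uniform boundedness principle gives $M$ with
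$$\|P_nf\|_Y\le M\|f\|_X\qquad(f\in X_b,\ n\ge0).$$
After doubling $M$, this also holds for complex-valued $f$. It applies to all bounded functions of bounded support, since these lie in $X_b$.

Let $g\ge0$ be bounded with bounded support in $\mathbb R_+$, and set $f(y)=g(-y)$. Fix $x>0$. The function $\psi(y)=f(y)/(x-y)$ is nonnegative and bounded, has bounded support, and satisfies $\int\psi=Sg(x)$. For large $n$, the interval $(-T_n,T_n)$ contains both $x$ and the support of $f$. Then (7) gives
$$2i\,P_n(u_nf)(x)=u_n(x)\int|u_n|^2\psi\;-\;\overline{u_n(x)}\int u_n^2\psi .$$
Let $C=C_{1/2}$. By Lemma 2, the first term has modulus at least $C^{-3}Sg(x)$ for large $n$, and the second tends to zero. Therefore
$$Sg(x)\le2C^3\liminf_{n\to\infty}|P_n(u_nf)(x)|\qquad(x>0).$$
By Fatou's lemma,
$$\|Sg\|_Y\le2C^3M\liminf_{n\to\infty}\|u_nf\|_X\le2C^4M\|g\|_X .$$
For arbitrary $g\in X(\mathbb R_+)$, apply this to $\min(|g|,j)\chi_{(0,j)}$ and let $j\to\infty$, using monotone convergence and Fatou's lemma. This proves (ii).

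### (ii) implies (i)

*Uniform bound.* By (1), there are $\theta<1$ and $n_0$ such that $T_n\le\theta\lambda_n$ for $n\ge n_0$. For such $n$, both $|\chi_na|$ and $|\chi_nb|$ are at most $C_\theta$. For $f\in X$, formula (7) says that
$$P_nf=\chi_nb\,H(\chi_naf)-\chi_na\,H(\chi_nbf)\quad\text{a.e.}$$
So (5) gives $\|P_nf\|_Y\le2cC_\theta^2\|Sf^*\|_Y$. Also $Sf^*(t)\ge f^*(t)\int_0^t\frac{ds}{t+s}=f^*(t)\log2$. By (ii), the operators $f\mapsto P_nf-f$, $n\ge n_0$, are therefore uniformly bounded from $X$ to $Y$. It remains to prove convergence on a dense subspace of $X_b$.

*The subspace $C_c^\infty$ is dense.* Given $|E|<\infty$ and $\delta>0$, choose a compact set $F$ and an open set $U$ with $F\subset E\subset U$ and $|U\setminus F|<\delta$. Take $\phi\in C_c^\infty$ with $\chi_F\le\phi\le\chi_U$. Then $\|\chi_E-\phi\|_X\le\varphi_X(\delta)$, which tends to zero with $\delta$.

*Convergence for $f\in C_c^\infty$.* Integration by parts gives
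$$c_k:=\int fh_k=(2k+1)^{-2}\int(\mathcal N^2f)\,h_k=O(k^{-2})$$
and $\|h_k'\|_2^2+\|xh_k\|_2^2=2k+1$. By the Cauchy–Schwarz inequality,
$$\|h_k\|_\infty^2\le2\|h_k\|_2\|h_k'\|_2,\qquad \|h_k\|_1^2\le\pi\int(1+x^2)h_k^2 .$$
Thus $\|h_k\|_{L^1\cap L^\infty}=O(k^{1/2})$, and $\sum c_kh_k$ converges absolutely in $L^1\cap L^\infty$. Its sum is $f$, by completeness in $L^2$. For large $n$ we have $\chi_nf=f$, so
$$\|P_nf-f\|_Y=\|\chi_n(S_nf-f)\|_Y\lesssim\|S_nf-f\|_{L^1\cap L^\infty}\to0 .$$
This completes the proof of Theorem 1. ∎

## 4. Two complements

### 4.1. Orlicz modular convergence

A Young function is a convex, left-continuous $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$ that is not constant on $(0,\infty)$. Let $\tilde A$ be its conjugate. Let $E^A$ be the set of $f$ with $\int A(\kappa|f|)<\infty$ for all $\kappa>0$. The next statement contains [9, Theorem 1.2].

**Corollary 3.** *Assume (1), and let $A,B$ be Young functions with $A$ finite-valued. Then $\int B(\kappa|P_nf-f|)\to0$ for all $f\in E^A$ and all $\kappa>0$ if and only if there is $K>0$ such that*
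$$t\int_0^t\frac{B(s)}{s^2}\,ds\le A(Kt),\qquad t\int_0^t\frac{\tilde A(s)}{s^2}\,ds\le\tilde B(Kt)\qquad(t>0). \tag{8}$$

*Proof.* Take $X=L^A$ and $Y=L^B$ with their Luxemburg norms. Since $A$ is finite-valued, $\varphi_X(0+)=0$ and $X_b=E^A$. Modular convergence for all $\kappa$ is the same as norm convergence. By Theorem 1, we must show that (8) characterizes the boundedness of $S:L^A\to L^B$. This is known (see [3] and the references in [9, §6]), but we include the short argument.

Let $Vg(x)=\frac1x\int_0^xg$, with adjoint $V'g(x)=\int_x^\infty g(y)\,dy/y$. For $g\ge0$ we have $Sg\le Vg+V'g\le2Sg$. The associate space of $L^A$ is $L^{\tilde A}$, up to equivalence of norms. So $S$ is bounded exactly when $V:L^A\to L^B$ and $V:L^{\tilde B}\to L^{\tilde A}$ are bounded. It therefore suffices to show, for arbitrary Young functions, that $V:L^A\to L^B$ is bounded if and only if
$$\Phi(t):=t\int_0^tB(s)s^{-2}\,ds\le A(Kt)\qquad(t>0)$$
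for some $K$.

Suppose $\|V\|\le K$. If $r>0$ and $rA(Kt)\le1$, then $g=t\chi_{(0,r)}$ has $\|g\|_{L^A}\le1/K$. Hence
$$1\ge\int B(Vg)\ge\int_r^\infty B(tr/x)\,dx=r\Phi(t).$$
This gives $\Phi(t)\le A(Kt)$.

Conversely, assume this inequality and let $g\ge0$. If $Vg(x)>s$, then $x<\frac2s\int_{\{g>s/2\}}g$. Convexity gives $B(t)\le\int_0^tB(2s)\,ds/s$. By Tonelli's theorem,
$$\int B(Vg)\le\int_0^\infty\frac{2B(2s)}{s^2}\Big(\int_{\{g>s/2\}}g\Big)ds=\int\Phi(4g)\le\int A(4Kg).$$
So $\|V\|\le4K$. ∎

### 4.2. The range (1) is optimal

By Hilbert's inequality, (ii) holds for $X=Y=L^4$. The following proposition therefore shows that Theorem 1 fails for every sequence $T_n\to\infty$ that violates (1).

**Proposition 4.** *If $\limsup T_n/\sqrt{2n}\ge1$, then $\sup_n\|P_nf\|_4=\infty$ for some $f\in L^4$.*

*Proof.* Suppose not. Then $\|P_n\|_{L^4\to L^4}\le M$ for some $M$ and all $n$. We extract a rank-one operator, in the spirit of Newman and Rudin [5].

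Fix $\theta\in(\frac12,1)$. For infinitely many $n$, the interval $I=(-\theta\lambda_n,\theta\lambda_n)$ lies in $(-T_n,T_n)$. For such $n$, take $f=\chi_I|a|^{1/3}\operatorname{sgn}a$. By parity, $\int bf=0$, so (7) gives
$$xP_nf-P_n(xf)=b\int_I|a|^{4/3}\quad\text{on }I.$$
The left side has $L^4(I)$ norm at most $2\lambda_nM\|f\|_4$. Writing $u_n(\lambda_nt)=\alpha_n(t)+i\beta_n(t)$ and rescaling, we obtain
$$\|\alpha_n\|_{L^{4/3}(-\theta,\theta)}\,\|\beta_n\|_{L^4(-\theta,\theta)}\le2M. \tag{9}$$

Next we recall the classical arcsine law. The probability measures $2\alpha_n^2\,dt$ and $2\beta_n^2\,dt$ have $j$th moments $\lambda_n^{-j}\int x^jh_n^2$ and $\lambda_n^{-j}\int x^jh_{n+1}^2$. By (2),
$$2xh_k=\lambda_kh_{k+1}+\lambda_{k-1}h_{k-1}.$$
Apply this $j$ times and use orthonormality. Both moments tend to $2^{-j}\binom j{j/2}$ for even $j$, and they vanish for odd $j$. These are the moments of $w(t)=\pi^{-1}(1-t^2)^{-1/2}$ on $(-1,1)$. By the method of moments, both measures converge weakly to $w\,dt$.

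Lemma 2(a) now gives
$$\int_{-\theta}^{\theta}|\alpha_n|^{4/3}\ge C_{1/2}^{-2/3}\int_{-1/2}^{1/2}\alpha_n^2\longrightarrow\tfrac16\,C_{1/2}^{-2/3}.$$
By (9), $\|2\beta_n^2\|_{L^2(-\theta,\theta)}\le M'$ for infinitely many $n$, with $M'$ independent of $\theta$. Testing against continuous functions with compact support in $(-\theta,\theta)$ yields $\|w\|_{L^2(-\theta,\theta)}\le M'$. Letting $\theta\to1$ gives $w\in L^2(-1,1)$, which is false. ∎
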